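\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hH}{\check{H}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1.}\ \ }
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.}\ \ {\it #2}}

\begin{document}

\title{On the topology of Cuntz classes\\ in C*-algebras of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that, in a C*-algebra of stable rank one, the positive elements Cuntz equivalent to a given soft element form an absolute retract. In particular, every non-compact Cuntz class in a simple C*-algebra of stable rank one is contractible. For stable algebras softness is also necessary. The condition on the stable rank cannot be relaxed: there is a simple unital AH algebra of stable rank two in which a non-compact Cuntz class has continuum many path components.
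\end{abstract}

\sect{1}
In [16], Toms began the study of a Cuntz class as a topological space, namely, the set of all positive elements of a C*-algebra which are equivalent to a given one in the sense of [4], with the norm topology. For the class of a projection this is essentially a subject of non-stable K-theory. The new case is that of a non-compact class. In [17], Toms showed that the homotopy groups of such a class vanish if the algebra is unital, simple, separable, exact, $\mathcal Z$-stable, and of real rank zero.

In [10], Ouseph and Toms proved that non-compact classes are contractible in every unital simple $\mathcal Z$-stable C*-algebra. Recently, in [11], they replaced $\mathcal Z$-stability by pureness, for separable algebras, and obtained the weaker conclusion of path-connectedness. These results leave two questions open. Are non-compact classes contractible in the absence of $\mathcal Z$-stability---in pure algebras, say, or in algebras without strict comparison? And are they at least path-connected in every simple C*-algebra?

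Both questions are answered here. Stable rank one alone implies that every non-compact class in a simple C*-algebra is contractible, and indeed an absolute retract (see Corollary 11.1). This includes the pure case, and also Villadsen's algebras with perforation, [18]. Simplicity is not essential: in any C*-algebra of stable rank one the conclusion holds for the class of every soft element (see Theorem 4.1), and if the algebra is stable it holds for no other class (see Theorem 10.1). On the other hand, in stable rank two even path-connectedness can fail (see Theorem 12.1).

\sect{2}
Let us recall the definitions. For positive elements $a$ and $b$ of a C*-algebra $A$ one writes $b\precsim a$ if $b$ is a limit of elements $r^*ar$, and $b\sim a$ if also $a\precsim b$. The adjunction of a unit does not change these relations. The space to be studied is
$$S(a)=\{b\in A_+ : b\sim a\}.$$
The class of $a$ is called compact if $a\precsim(a-\varepsilon)_+$ for some $\varepsilon>0$. We shall use the following standard facts.

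\begin{itemize}
\item[(a)] If $x\le y$ are self-adjoint, then $x_+\precsim y_+$ (since $x_+^3\le x_+y_+x_+$).
\item[(b)] If $c\precsim c'$ and $\eta>0$, then $(c-\eta)_+=r^*c'r$ for some $r$ (see Proposition 2.4 of [14]).
\item[(c)] If $c\in\overline{aAa}$ is positive and $\lambda>0$, then $c+\lambda a\sim a$.
\item[(d)] In a stably finite C*-algebra, the class of $a$ is compact if and only if $0$ is not an accumulation point of the spectrum of $a$ (Theorem 3.5 of [1]).
\end{itemize}

Following Thiel and Vilalta, [15], we call $a$ \emph{soft} if $\overline{aAa}$ has no non-zero unital quotient. Equivalently, $0$ is an accumulation point of the spectrum of $\pi(a)$ for every representation $\pi$ with $\pi(a)\ne0$. A positive element of a simple C*-algebra which is not soft is therefore Cuntz equivalent to a projection. Thus, in a simple C*-algebra, every element with non-compact class is soft.

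\sect{3}
A metrizable space $S$ is an absolute retract if and only if every continuous map into $S$ from a closed subset of a metric space extends continuously to the whole space. Such a space is contractible and locally contractible. By Dugundji's theorem, [5], every convex subset of a Banach space is an absolute retract.

We shall also use Lemma 2.2 of Weiss's paper [20], which says that a Serre microfibration with weakly contractible fibres is a Serre fibration. (A microfibration is a map for which homotopies of discs can be lifted over some initial interval of time. Weakly contractible spaces are understood to be non-empty.) The projection of an open subset of a product onto a factor is a microfibration, and so one has the following statement.

\begin{itemize}
\item[(e)] Let $B$ be a CW complex, let $E$ be a Banach space, and let $O\subseteq B\times E$ be an open set of which every fibre over $B$ is weakly contractible. Then every continuous section of $O$ over a (possibly empty) subcomplex of $B$ extends to a continuous section over $B$.
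\end{itemize}

In Sections 3 to 9, $A$ has stable rank one and $a\in A_+$ is soft. We denote by $R$ the C*-algebra obtained by adjoining a new unit to $A$, so that $\GL(R)$ is dense in $R$. Set
$$\Omega=\{h=h^*\in R : (h+\varepsilon)_+\precsim a\ \text{ for some }\varepsilon>0\}.$$
By (a), $\Omega$ is open in the self-adjoint part of $R$, and $h_+\in A$ for $h\in\Omega$. For $h=h_+-h_-\in\Omega$ and a closed right ideal $E$ of $R$, set
$$L(E,h)=\{x\in E : x^*x+h_-\in\GL(R)\}=\{x\in E : Rx+Rh_-=R\}.$$
The condition defining this set is open in the pair $(x,h)$. It is unaffected by adding to $x$ an element of the left ideal $Rh_-$.

\sect{4}
As in [11], we shall move a positive element into $\overline{aAa}$ and then appeal to (c). Here this is done only for a cut-down of the element, but continuously in an arbitrary parameter.

\stmt{Theorem 4.1}{Let $A$ be a C*-algebra of stable rank one, and let $a\in A_+$ be soft. It follows that $S(a)$ is an absolute retract. In particular, $S(a)$ is contractible and locally contractible.}

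\begin{proof}
Let $M_0$ be a non-empty closed subset of a metric space $M$, and let $f:M_0\to S(a)$ be continuous. By Dugundji's theorem, $f$ extends to a continuous map $F$ from $M$ to the self-adjoint part of $A$. For $y\in M'=M\setminus M_0$ set $\rho(y)=\dist(y,M_0)>0$ and
$$h_0(y)=F(y)-\dist(F(y),S(a))-\rho(y)\in R.$$
There is $b\in S(a)$ with $h_0(y)+\rho(y)/2\le b$, and so $h_0(y)\in\Omega$ by (a). If $y\in M'$ tends to $y_0\in M_0$, then $h_0(y)$ tends to $f(y_0)$.

Let us first approximate $h_0$ by a map which factors through a simplicial complex. For each $y\in M'$ choose an open ball $B_y\subseteq\Omega$ with centre $h_0(y)$ and radius $r_y<\rho(y)/2$. The sets
$$W_y=\{y'\in M' : h_0(y')\in B_y,\ \rho(y')>2r_y\}$$
form an open cover of $M'$. By paracompactness there is a locally finite cover $(V_j)$ of $M'$, by non-empty open sets, such that the union of the sets $V_j$ containing any given point lies in some $W_y$. Let $\Sigma$ be the nerve of $(V_j)$, with the weak topology, and let $\kappa:M'\to\Sigma$ be the map defined by a subordinate partition of unity. Choose $y_j\in V_j$, and let $h$ be the map on $\Sigma$ which is affine on each simplex and takes the vertex $j$ to $h_0(y_j)$. Each simplex is mapped into one of the balls $B_y$. Hence $h(\Sigma)\subseteq\Omega$, and
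$$\|h(\kappa(y))-h_0(y)\|<\rho(y),\qquad y\in M'.$$

By Theorem 5.1, below, there is a continuous map $g:\Sigma\to\GL(R)$ with $gh_+\in\overline{aR}$ at every point. For $y\in M'$, with $g$ and $h$ evaluated at $\kappa(y)$, define
$$f(y)=h_++\lambda\,g^{-1}a(g^{-1})^*\in A_+,\qquad\text{where }\ \lambda=\rho(y)\|g^{-1}\|^{-2}.$$
The element $gh_+g^*$ is positive and belongs to $\overline{aR}$, and so it belongs to $\overline{aAa}$. Therefore, by (c),
$$f(y)\sim gf(y)g^*=gh_+g^*+\lambda a\sim a.$$
The map $f$ is continuous on $M'$. If $y\in M'$ tends to $y_0\in M_0$, then $h(\kappa(y))_+$ tends to $f(y_0)$, while the second term of $f(y)$ has norm at most $\rho(y)\|a\|$. Thus $f$ has been extended to a continuous map from $M$ to $S(a)$.
\end{proof}

\sect{5}
For a single element $h$, the following statement is the familiar fact that in stable rank one Cuntz comparison can be implemented by inner automorphisms (see Proposition 2.4 of [14], and the proof of Theorem 3 of [3]). What is needed here is continuous dependence on $h$, and for this the softness of $a$ is used.

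\stmt{Theorem 5.1}{Let $\Sigma$ be a CW complex and let $h:\Sigma\to\Omega$ be continuous. There is a continuous map $g:\Sigma\to\GL(R)$ such that $g(\sigma)h(\sigma)_+\in\overline{aR}$ for all $\sigma\in\Sigma$.}

\begin{proof}
By Theorem 6.1, below, the spaces $L(\overline{aR},h(\sigma))$ and $L(R,h(\sigma))$ are weakly contractible. By (e) there is a continuous map $x_1$ on $\Sigma$ with $x_1(\sigma)\in L(\overline{aR},h(\sigma))$. Both $1$ and $x_1(\sigma)$ belong to $L(R,h(\sigma))$. By (e) again, applied over $\Sigma\times[0,1]$, there is a homotopy $x(\sigma,s)\in L(R,h(\sigma))$ from $1$ to $x_1$. Lemma 7.1, below, then yields a continuous map $g:\Sigma\to\GL(R)$ with $g-x_1\in Rh_-$ at every point. Since $h_-h_+=0$, we have $gh_+=x_1h_+\in\overline{aR}$.
\end{proof}

\sect{6}
The main step is the following general position theorem. The idea is to pass from one element of $L(E,h)$ to another by a long succession of moves, each of which involves so small a part of the algebra that many orthogonal copies of it fit under the spectrum of $a$ near $0$.

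\stmt{Theorem 6.1}{Let $h\in\Omega$, and let $E$ be either $\overline{aR}$ or $R$. Then $L(E,h)$ is weakly contractible.}

\begin{proof}
Write $L=L(E,h)$ and $d=h_-$. Choose $\varepsilon>0$ with $(h+\varepsilon)_+\precsim a$, and then $r\in R$ and $\delta>0$ with
$$\|r^*(a-\delta)_+r-(h+\varepsilon)_+\|<\varepsilon.$$
Set $x_0=(a-\delta)_+^{1/2}r\in\overline{aR}$. Since $(h+\varepsilon)_++d\ge\varepsilon$, we have $x_0\in L$.

Fix $n\ge0$. The set $\mathcal L=C(S^n,L)$ is open in the Banach space $C(S^n,E)$. Denote by $\mathcal C$ its path component containing the constant map $x_0$. We must show that $\mathcal C=\mathcal L$.

Denote by $\mathcal F$ the set of all $f\in R_+$ for which there exist $e\in R$ and $u_0,\dots,u_n\in\overline{aR}$ with
$$ef=f,\qquad u_i^*(a-\delta)_+=0,\qquad eu_i^*u_j=\delta_{ij}\,e\qquad(0\le i,j\le n).\eqno(1)$$
By Lemma 8.1, below, $a$ belongs to the closed two-sided ideal generated by $\mathcal F$.

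Let us show that
$$y\in\mathcal C,\quad\alpha\in C(S^n,E),\quad f\in\mathcal F,\quad\beta\in fR\quad\Longrightarrow\quad y+\alpha\beta\in\overline{\mathcal C}.\eqno(2)$$
Choose $e$ and $u_0,\dots,u_n$ as in (1), and note that $u_i^*x_0=0$. By Lemma 7.1, applied to a homotopy from $x_0$ to $y$, there is a continuous map $g:S^n\to\GL(R)\cap(1+E)$ such that $gx_0-y\in Rd$ at every point. Hence
$$u_i^*g^{-1}y\in Rd$$
at every point. Set $m_i=u_i^*g^{-1}\alpha$. By Lemma 9.1, below, there are $t_0,\dots,t_n\in C(S^n,R)$, of arbitrarily small norm, such that at each point of $S^n$ at least one of the elements
$$w_i=1-e+e(m_i+t_i)$$
is invertible. Set $\alpha'=\alpha+g\sum_ju_jt_j$. This belongs to $C(S^n,E)$, as $g\in1+E$, and it is arbitrarily close to $\alpha$. For $0<s\le1$ consider $y_s=y+s\alpha'\beta$. By (1), and since $(1-e)\beta=0$,
$$eu_i^*g^{-1}y_s\equiv s\,e(m_i+t_i)\beta=s\,w_i\beta\pmod{Rd}.$$
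At each point of $S^n$, therefore, the left ideal $Ry_s+Rd$ contains $\beta$. It then contains $y$, and so is equal to $R$. Thus $(y_s)_{0\le s\le1}$ is a path in $\mathcal L$, and $y+\alpha'\beta\in\mathcal C$. This proves (2). By continuity, (2) also holds for all $y\in\overline{\mathcal C}$.

Now let $x\in\mathcal L$. Set $q=\psi(h)$, where $\psi$ is a continuous function equal to $0$ on $]-\infty,-\varepsilon]$ and to $1$ on $[-\varepsilon/2,\infty[$. Then $1-q\in Rd$. Also, $q$ belongs to the closed two-sided ideal generated by $(h+\varepsilon)_+$, and hence to that generated by $\mathcal F$. So $q$ is a limit of finite sums $\sum_kp_kf_kp_k'$ with $f_k\in\mathcal F$ and $p_k,p_k'\in R$. Repeated application of (2), with $\alpha=(x-x_0)p_k$ and $\beta=f_kp'_k$, shows that
$$x'=x_0+(x-x_0)q\in\overline{\mathcal C}.$$
On the other hand, $x'-x=(x_0-x)(1-q)$ takes values in $Rd$, and so the segment from $x$ to $x'$ lies in $\mathcal L$. Since $\mathcal L$ is open in a Banach space, its path components are relatively closed. Hence $x'\in\mathcal C$, and therefore $x\in\mathcal C$.
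\end{proof}

\sect{7}
The next lemma is a version with parameters of the usual homotopy lifting argument for unimodular columns over a Banach algebra (cf.~[2]).

\stmt{Lemma 7.1}{Let $B$ be a paracompact Hausdorff space and let $E$ be a closed right ideal of $R$. Let $d:B\to R_+$ and $x:B\times[0,1]\to E$ be continuous maps such that $x(\sigma,s)^*x(\sigma,s)+d(\sigma)$ is always invertible. There is a continuous map $g:B\to\GL(R)\cap(1+E)$ such that
$$g(\sigma)x(\sigma,0)-x(\sigma,1)\in Rd(\sigma),\qquad\sigma\in B.$$}

\begin{proof}
Set $r=(x^*x+d)^{-1}x^*$, so that $rx-1\in Rd$ at every point. By compactness of $[0,1]$ and a partition of unity on $B$, there is a continuous function $\eta>0$ on $B$ such that
$$\|(x(\sigma,s')-x(\sigma,s))\,r(\sigma,s)\|<1\qquad\text{if }|s-s'|\le\eta(\sigma).$$
For $j\ge0$ let $x_j(\sigma)$ and $r_j(\sigma)$ denote the values of $x$ and $r$ at $(\sigma,\min(j\eta(\sigma),1))$, and set $g_j=1+(x_{j+1}-x_j)r_j$. This is an invertible element of $1+E$, and $g_jx_j\equiv x_{j+1}$ modulo $Rd$. Locally on $B$, all but finitely many of the maps $g_j$ are equal to $1$. The product $g=\cdots g_2g_1g_0$ is as required.
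\end{proof}

\sect{8}
Softness enters the proof of Theorem 4.1 only through the following lemma.

\stmt{Lemma 8.1}{Let $\delta>0$ and $n\ge0$, and let $\mathcal F$ be the set defined by {\rm(1)}. Then $a$ belongs to the closed two-sided ideal of $R$ generated by $\mathcal F$.}

\begin{proof}
It is enough, given an irreducible representation $\pi$ of $R$ with $\pi(a)\ne0$, to find $f\in\mathcal F$ with $\pi(f)\ne0$. As $a$ is soft, the spectrum of $\pi(a)$ has infinitely many points in $]0,\delta[$. So there are positive continuous functions $\varphi_0,\dots,\varphi_n$, with pairwise disjoint compact supports in $]0,\delta[$, such that each $a_i=\varphi_i(a)$ has non-zero image under $\pi$. By irreducibility there is a product
$$p=a_0r_1a_1r_2\cdots r_na_n,\qquad r_i\in R,$$
with $\pi(p)\ne0$. The element $c=p^*p$ satisfies $c\precsim a_i^2$ for every $i$.

Choose $\eta>0$ such that $f=(c-3\eta)_+$ has $\pi(f)\ne0$. By (b), we may write $(c-\eta)_+=y_i^*a_i^2y_i$. Set $u_i=a_iy_i\chi(c)$, where $\chi(t)=(\max(t,2\eta)-\eta)^{-1/2}$. Then $u_i\in\overline{aR}$ and $u_i^*(a-\delta)_+=0$, and $u_i^*u_j=0$ for $i\ne j$. Moreover, $u_i^*u_i$ is a function of $c$ equal to $1$ on $[2\eta,\infty[$. If $e$ is a continuous function of $c$ equal to $0$ on $[0,2\eta]$ and to $1$ on $[3\eta,\infty[$, then (1) holds.
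\end{proof}

\sect{9}
Similarly, the hypothesis of stable rank one enters only through the following lemma. Its first step is a standard manipulation in the theory of stable rank (cf.~[12]).

\stmt{Lemma 9.1}{Let $e\in R$, let $m_0,\dots,m_n\in C(S^n,R)$, and let $\eta>0$. There are $t_0,\dots,t_n\in C(S^n,R)$, of norm less than $\eta$, such that at each point of $S^n$ at least one of the elements $1-e+e(m_i+t_i)$ is invertible.}

\begin{proof}
Consider first a single element $m\in R$. Set $z=1-m$ and $w=1-ez=1-e+em$. Choose $v$ of small norm such that $w+v$ is invertible. Since $w+v=w(1+v)+ezv$, the element $t=zv(1+v)^{-1}$, also of small norm, satisfies
$$1-e+e(m+t)=(w+v)(1+v)^{-1}\in\GL(R).$$

It follows that each point of $S^n$ has an open neighbourhood on which, for every $i$, some constant $t_i$ of norm less than $\eta$ makes $1-e+e(m_i+t_i)$ invertible. The cover by these neighbourhoods is refined by a finite closed cover $\mathcal D_0\cup\dots\cup\mathcal D_n$ in which each $\mathcal D_i$ consists of pairwise disjoint sets. (Take a fine triangulation, and let $\mathcal D_i$ consist of the closed stars, in the second barycentric subdivision, of the barycentres of the $i$-simplices.) Define $t_i$ on each member of $\mathcal D_i$ to be an appropriate constant, and extend it to $S^n$ by means of Urysohn functions with disjoint supports.
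\end{proof}

\sect{10}
For stable algebras Theorem 4.1 has a converse, so that the contractible classes are determined completely.

\stmt{Theorem 10.1}{Let $A$ be a stable C*-algebra of stable rank one, and let $a\in A_+$. The following conditions are equivalent: {\rm(i)} $a$ is soft; {\rm(ii)} $S(a)$ is an absolute retract; {\rm(iii)} $S(a)$ is contractible; {\rm(iv)} every continuous map $S^2\to S(a)$ is null-homotopic.}

\begin{proof}
By Theorem 4.1, it remains only to show that (iv) fails if $a$ is not soft. In this case there is a quotient map $\pi:A\to Q$ such that $\pi(a)$ is Cuntz equivalent to a non-zero projection $p$. As $Q$ has stable rank one, its unitization is stably finite, and in particular $[p]\ne0$ in $\mathrm K_0(Q)$.

By (d), for each $b\in S(a)$ the spectrum of $\pi(b)$ misses some interval $]0,\delta[$. The support projection $P(b)\in Q$ of $\pi(b)$ is Cuntz equivalent to $p$, and hence, by finiteness, Murray--von Neumann equivalent to $p$. The map $P$ is continuous. Indeed, if $b'\in S(a)$ is close to $b$, then the spectral projection of $\pi(b')$ for $[\delta/2,\infty[$ is close to $P(b)$, and so is equivalent to $p$. It is majorized by $P(b')$, and is therefore equal to $P(b')$ by finiteness.

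Choose isometries $s_1,s_2$ in the multiplier algebra of $A$ with orthogonal ranges. For a unit vector $\zeta\in\C^2$, the element $v_\zeta=\zeta_1s_1+\zeta_2s_2$ is an isometry, and $\zeta\mapsto v_\zeta av_\zeta^*$ defines a map from $\C P^1=S^2$ to $S(a)$. Its composite with $P$ is a projection in $C(S^2,Q)$, whose $\mathrm K_0$-class is the product of $[p]$ with the class of a Hopf line bundle. By Bott periodicity, as $[p]\ne0$, this is not the class of a constant projection. So the map is not null-homotopic.
\end{proof}

\sect{11}
The following consequence of Theorem 4.1 applies, for instance, to the reduced C*-algebras of non-abelian free groups (which have stable rank one by [6]) and to the algebras of [18]. Recall that a C*-algebra is pure if its Cuntz semigroup is almost unperforated and almost divisible.

\stmt{Corollary 11.1}{Let $A$ be a simple C*-algebra which either has stable rank one or is unital, separable, and pure. If the Cuntz class of $a\in A_+$ is not compact, then $S(a)$ is an absolute retract, and in particular is contractible.}

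\begin{proof}
By Theorem 1.4 of [8], a unital separable simple pure C*-algebra either has stable rank one or is purely infinite. In the purely infinite case any two non-zero positive elements are Cuntz equivalent, and so every class is compact (and convex). In the case of stable rank one, $a$ is soft by Section 2, and Theorem 4.1 applies.
\end{proof}

\sect{12}
We turn to the second question. Over a commutative C*-algebra, a line bundle which is trivial on compact sets, but not globally, gives rise to a Hilbert module which is Cuntz equivalent to a trivial one without being isomorphic to it (see [13]; cf.~also [1] and [7]). We shall transplant such bundles into a simple C*-algebra by Villadsen's construction, [19]. The difficulty is that a path in the resulting Cuntz class may pass through elements which bear no resemblance to line bundles, and an invariant must be defined for all of these.

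Let $U$ be the mapping telescope of the sequence $\T\to\T\to\cdots$ of maps $z\mapsto z^2$. Denote by $K_0=\T$ its initial circle and by $K_n$ the union of its first $n$ mapping cylinders. Each $K_n$ lies in the interior of $K_{n+1}$. The image of the restriction map
$$H^1(K_n)\to H^1(K_0)=\Z$$
is $2^n\Z$. (Cohomology will always be \v Cech cohomology with integer coefficients.) Let $X$ be the one-point compactification of $U$, a connected compact metrizable space of dimension two. Set
$$N_j=2^{j+1},\qquad X_i=X\times\prod_{j=1}^i\C P^{N_j},\qquad Y=\prod_{j=1}^\infty\C P^{N_j}.$$
Denote by $\lambda_j$ the tautological rank one projection over $\C P^{N_j}$. Choose $x_i\in X_i$ in such a way that, for every $j$, the images in $X_j$ of the points $x_i$, $i\ge j$, are dense. Starting with $\mathrm M_4(C(X_0))$, define injective homomorphisms between matrix algebras over the successive spaces $X_i$ by
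$$\varphi_i(f)(x,\omega)=\begin{pmatrix}f(x)&0\\0&f(x_i)\otimes\lambda_{i+1}(\omega)\end{pmatrix},\qquad x\in X_i,\ \omega\in\C P^{N_{i+1}}.$$
Let $A_i$ be the corner determined by the image at stage $i$ of the unit of $A_0=\mathrm M_4(C(X))$, and let $A$ be the inductive limit of the algebras $A_i$.

This is a unital AH algebra. It is simple, because the image of a non-zero element of $A_j$ is non-zero at some $x_i$, and then vanishes nowhere on $X_{i+1}$. The unit of $A_i$ has rank $2^{i+2}$, while $\dim X_i=2^{i+3}-6$. By Nistor's formula (Theorem 7 of [9]), a homogeneous algebra of rank $k$ over a space of dimension $m$ has stable rank $\lceil\lfloor m/2\rfloor/k\rceil+1$. So each $A_i$ has stable rank at most two, and by Theorem 5.1 of [12] so does $A$.

Let $p\in A_0$ be the constant matrix unit $e_{11}$. Choose $h\in C(X)$ positive on $U$ and zero at infinity, and set $a=hp$. The spectrum of $a$ is a non-degenerate interval containing $0$. Hence $a$ is soft in $A$, and by (d) its class is not compact.

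Write $\mathcal A=A\otimes\K$, where $\K$ denotes the compact operators, and regard $A$ as its upper left corner. Each $\varphi_i$ preserves the upper left matrix entry. Taking this entry therefore defines a completely positive contraction $\Phi:\mathcal A\to C(X\times Y)$. Set
$$\langle z,z'\rangle=\Phi(z^*z'),\qquad z,z'\in\mathcal A.$$
At a finite stage this is just the pointwise inner product of the first columns of $z$ and $z'$. For $b\in\mathcal A_+$ and a compact set $K\subseteq X$, by a \emph{section of $b$ over $K$} we shall mean an element $z\in\overline{b\mathcal A}$ such that $\langle z,z\rangle>0$ everywhere on $K\times Y$.

\stmt{Theorem 12.1}{The simple unital AH algebra $A$ has stable rank two, and the non-compact Cuntz class $S(a)$ has continuum many path components. In fact, $S(a)$ contains continuum many elements no two of which can be joined by a path of Cuntz equivalent positive elements of $A\otimes\K$.}

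\begin{proof}
Let $b\in\mathcal A_+$ be Cuntz equivalent to $a$. Then $b\precsim p$. Furthermore, $b$ has a section over every $K_n$. Indeed, $\Phi(a)=h$, and we may choose $r$ with
$$\|r^*br-a\|<\min_{K_n}h;\eqno(3)$$
then $b^{1/2}r$ is a section. Note that the same $r$ serves for all elements close to $b$.

By Theorem 13.1, below, two sections $z,z'$ of $b$ over $K$ determine a class $w_K(z,z')\in H^1(K)$. Let $z$ be a section of $b$ over $K_0$ and let $z_n$ be a section over $K_n$. The residue of the integer $w_{K_0}(z_n,z)$ modulo $2^n$ does not depend on $z_n$. Indeed, by (i) and (ii) of that theorem, another choice changes this integer by the restriction of an element of $H^1(K_n)$. Since a section over $K_{n+1}$ is also a section over $K_n$, these residues define a $2$-adic integer $\nu(b,z)\in\Z_2$. By (i) again,
$$\nu(b,z')-\nu(b,z)=w_{K_0}(z,z')\in\Z.$$
We obtain an invariant $\nu(b)\in\Z_2/\Z$ which depends only on $b$.

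Let us show that $\nu$ is constant along any path $(b_t)$ in the class of $a$. By (3), each value of $t$ has a neighbourhood $J$, which we take to be an interval, on which the elements $b_t$ have sections $z_t=b_t^{1/2}r$ over $K_0$ depending continuously on $t$. Fix $n$. Near each point of $J$ there are likewise continuously varying sections over $K_n$. By (iii) of Theorem 13.1, the residue of $\nu(b_t,z_t)$ modulo $2^n$ is locally constant on $J$, and so is constant on $J$. This holds for every $n$, with the same $J$. Hence $\nu(b_t)$ is constant on $J$, and therefore along the whole path.

Let us show that $\nu$ takes every value on $S(a)$. Let $\sum_{j\ge0}k_j2^j\in\Z_2$ be given, with $k_j\in\{0,1\}$. Choose maps $f_j:K_j\to\T$ whose restrictions to $K_0$ have degree $k_j2^j$. Gluing the trivial line bundles over the sets $K_j$ by means of these maps, we obtain a Hermitian line bundle $L$ over $U$, with unit vector fields $\sigma_j$ over $K_j$ such that $\sigma_j=f_j\sigma_{j+1}$ on $K_j$. Since $U$ is a two-dimensional complex, $L$ may be realized as a subbundle of $U\times\C^4$. Denote by $q$ the corresponding projection-valued function on $U$, and set $b=hq\in A_0$. For each $\eta>0$ the bundle $L$ is trivial on a neighbourhood of the support of $(h-\eta)_+$, and so $(b-\eta)_+\sim(a-\eta)_+$. Hence $b\in S(a)$.

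Extend $\sigma_n$ to a compactly supported continuous vector field in $L$, and let $z_n\in A_0$ be the matrix with this as its first column and with its other columns zero. This is a section of $b$ over $K_n$, and
$$\langle z_n,z_0\rangle=f_0f_1\cdots f_{n-1}\qquad\text{on }K_0\times Y.$$
By (iv) of Theorem 13.1, $w_{K_0}(z_n,z_0)=\sum_{j<n}k_j2^j$. Thus $\nu(b,z_0)$ is the given $2$-adic integer.

Since $\Z_2/\Z$ has the cardinality of the continuum (as does $A$), the assertions concerning paths follow. By Theorem 4.1, $A$ cannot have stable rank one, and so its stable rank is two.
\end{proof}

\sect{13}
It remains to construct the classes $w_K$. Two sections of a line bundle differ by a scalar function, which has a winding number. In the present situation two sections need not be proportional. We shall see, however, that they are nearly proportional outside a set which is cohomologically negligible.

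The image of $p$ in $A_i$ is a vector bundle $p_i$ of rank $2^i$, namely, the direct sum of a trivial line bundle and $2^{j-1}$ copies of $\lambda_j$ for each $1\le j\le i$. With $y_j=c_1(\lambda_j)$, set
$$e_i=c_{2^i-1}(p_i)=\prod_{j=1}^iy_j^{2^{j-1}},\qquad\text{so that}\qquad e_i^4=\prod_{j=1}^iy_j^{N_j}\ne0.$$
Call a closed subset $C$ of $X\times Y$ \emph{small} if the restriction of $e_i$ to $C$ is zero for some $i$ (and hence for all larger $i$).

\stmt{Theorem 13.1}{Let $K\subseteq X$ be compact. To any two sections $z,z'$ over $K$ of an element $b\in\mathcal A_+$ with $b\precsim p$ one can associate a class $w_K(z,z')\in H^1(K)$, with the following properties.
\begin{itemize}
\item[\rm(i)] For three sections of $b$, $w_K(z,z'')=w_K(z,z')+w_K(z',z'')$.
\item[\rm(ii)] The class is compatible with restriction to compact subsets of $K$.
\item[\rm(iii)] If $\tilde z,\tilde z'$ are sections over $K$ of some $\tilde b\precsim p$, and are sufficiently close in norm to $z,z'$, then $w_K(\tilde z,\tilde z')=w_K(z,z')$.
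\item[\rm(iv)] If on $K\times Y$ one has $\langle z,z\rangle=\langle z',z'\rangle=1$ and $\langle z,z'\rangle=f$, for a map $f:K\to\T$, then $w_K(z,z')$ is the class of $f$.
\end{itemize}}

\begin{proof}
On $K\times Y$ consider the function
$$u=u(z,z')=\frac{\langle z,z'\rangle}{\langle z,z\rangle^{1/2}\langle z',z'\rangle^{1/2}},$$
which has modulus at most one. For $0<\theta<1$ set $C_\theta=\{|u|\le\theta\}$ and $D_\theta=\{|u|\ge\theta\}$.

Let us show that $C_\theta$ is small. Approximate $z$ and $z'$ by $b^{1/2}r$ and $b^{1/2}r'$, and then $b$ by $s^*ps$. The inner products of $v=psr$ and $v'=psr'$ are then arbitrarily close to those of $z$ and $z'$. After a further approximation we may suppose that $v$ and $v'$ belong to $p_i(A_i\otimes\K)$ for some $i\ge1$. The Gram determinant of $z$ and $z'$ is strictly positive on the compact set $C_\theta$, and so, if the approximations are close enough, is that of $v$ and $v'$. The first columns of $v$ and $v'$ are thus vector fields in the bundle $p_i$ which are linearly independent at every point of $C_\theta$. Over $C_\theta$, then, $p_i$ is the sum of a trivial bundle and a bundle of rank $2^i-2$, and so $e_i$ restricts to zero.

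With $W$ as in Lemma 14.1, below, define
$$w_K(z,z')=W(u;C_\theta,D_\theta).$$
By (W2) of that lemma this is independent of $\theta$. Properties (ii) and (iv) follow from (W3) and (W4).

To prove (iii), suppose that $\tilde u=u(\tilde z,\tilde z')$ satisfies $|\tilde u-u|<1/4$. Then $\{|\tilde u|\le1/4\}\subseteq C_{1/2}$ and $D_{1/2}\subseteq\{|\tilde u|\ge1/4\}$. Moreover, $\tilde u$ and $u$ are homotopic as maps from $D_{1/2}$ to $\C\setminus\{0\}$. By (W2) and (W1),
$$w_K(\tilde z,\tilde z')=W(\tilde u;C_{1/2},D_{1/2})=W(u;C_{1/2},D_{1/2})=w_K(z,z').$$

To prove (i), write $u'=u(z',z'')$ and $u''=u(z,z'')$, and set
$$C=\{|u|\le\tfrac9{10}\}\cup\{|u'|\le\tfrac9{10}\},\qquad D=\{|u|\ge\tfrac9{10}\}\cap\{|u'|\ge\tfrac9{10}\}.$$
These closed sets cover $K\times Y$, and $C$ is the union of two small sets. Apply the Cauchy--Schwarz inequality, at each point, to the components of $z$ and $z''$ orthogonal to $z'$. This gives, on $D$,
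$$|u''-uu'|\le(1-|u|^2)^{1/2}(1-|u'|^2)^{1/2}\le\tfrac{19}{100},\qquad|uu'|\ge\tfrac{81}{100}.$$
Hence $|u''|>1/2$ on $D$, so that $\{|u''|\le1/2\}\subseteq C$. Also, $u''$ is homotopic to $uu'$ as a map from $D$ to $\C\setminus\{0\}$. By (W2), all three classes in (i) may be computed with the pair $(C,D)$, and (i) follows from (W1).
\end{proof}

\sect{14}
The last lemma says that a winding number can be assigned to a function which is defined only outside two small sets. It rests on the cup product argument of Lusternik--Schnirelmann theory, and it is for its sake that the dimensions $N_j$ were chosen so that the fourth power of $e_i$ is not zero.

\stmt{Lemma 14.1}{Let $K\subseteq X$ be compact. Let $C$ and $D$ be closed sets with $C\cup D=K\times Y$, where $C$ is the union of two small sets, and let $u:D\to\C\setminus\{0\}$ be continuous. To these data one can associate a class $W(u;C,D)\in H^1(K)$, with the following properties.
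\begin{itemize}
\item[\rm(W1)] It depends only on the homotopy class of $u$, and takes products of functions to sums.
\item[\rm(W2)] It is unchanged if $C$ is enlarged and $D$ is made smaller, provided that the hypotheses continue to hold.
\item[\rm(W3)] It is compatible with restriction to compact subsets of $K$.
\item[\rm(W4)] If $C$ is empty and $u$ is the pull-back of a function $f$ on $K$, then it is the class of $f$.
\end{itemize}}

\begin{proof}
Write $T=K\times Y$. By the K\"unneth formula and the continuity of \v Cech cohomology, $H^*(T)$ is a free $H^*(K)$-module, with basis the monomials in $y_1,y_2,\dots$ in which the exponent of each $y_j$ is at most $N_j$.

Write $C=C_1\cup C_2$ with $C_1$ and $C_2$ small. For large $i$, the class $e_i$ lifts to both $H^*(T,C_1)$ and $H^*(T,C_2)$. Hence $e_i^2$ lifts to a class $\sigma\in H^*(T,C)$. The class
$$\kappa_i=\sigma e_i^2\in H^*(T,C)$$
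does not depend on the lift, since for a second lift $\sigma'$ one has $\sigma e_i^2=\sigma\sigma'=\sigma'e_i^2$. In particular, $\kappa_i$ is natural with respect to inclusions of pairs, and $\kappa_{i+1}=\kappa_iy_{i+1}^{N_{i+1}}$.

By excision for compact pairs, $H^*(T,C)\cong H^*(D,C\cap D)$, and the latter is a module over $H^*(D)$. We may therefore multiply $\kappa_i$ by the class $[u]\in H^1(D)$. Denote by $\chi_i$ the image of the product under
$$H^*(D,C\cap D)\cong H^*(T,C)\to H^*(T).$$
Define $W(u;C,D)$ to be the coefficient of the monomial $e_i^4$ in $\chi_i$. For reasons of degree, this belongs to $H^1(K)$. Since $\chi_{i+1}=\chi_iy_{i+1}^{N_{i+1}}$ and $y_{i+1}^{N_{i+1}+1}=0$, it does not depend on $i$.

Property (W1) holds because it holds for $[u]$. Properties (W2) and (W3) follow from the naturality of $\kappa_i$, of excision, and of the cup product. (For (W2), first enlarge $C$ and then shrink $D$.) In the situation of (W4) one has $\kappa_i=e_i^4$ and $\chi_i=[f]\,e_i^4$, as required.
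\end{proof}

\end{document}
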